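\documentclass{amsart}
\usepackage{geometry,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{teo}[lm]{Theorem}
\newtheorem{coro}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Convex duality for super-homogeneous principal frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the sharp constant in the inequality $\|u\|_{L^q}\le C\,\|\nabla u\|_{L^p}$ on an arbitrary open set. For $1<q\le p=2$, Brasco expressed it through a convex minimization problem with a divergence constraint. We obtain an exact convex dual formulation in the whole super-homogeneous range $1<p<q<p^*$, where the hidden convexity behind his result is lost. The minimum is attained. Truncating the dual problem to $k$ vector fields produces a relative error between $c/k$ and $C/k^\alpha$, with constants independent of the set.
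\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\Omega\subset\R^N$ be a nonempty open set and let $1<p,q<\infty$. We study the \emph{generalized principal frequency}
\[
\lambda_{p,q}(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|_{L^p(\Omega)}^p}{\|u\|_{L^q(\Omega)}^p}.
\]
We set $p^*=Np/(N-p)$ if $p<N$, and $p^*=\infty$ otherwise. Any trial function bounds $\lambda_{p,q}(\Omega)$ from above. A dual formulation should supply trial objects which bound it from below, with no loss in the constant.

For $t\in\R$ and $\xi\in\R^N$ we set
\[
H_q(t,\xi)=\begin{cases}(q-1)^{q-1}\,|\xi|^q\,|t|^{1-q},&\text{if } t<0,\\ 0,&\text{if } t=0,\ \xi=0,\\ +\infty,&\text{otherwise.}\end{cases}
\]
Given a non-negative Radon measure $\nu$ on $\Omega$, we call $\A(\Omega;\nu)$ the set of pairs $(f,\phi)\in L^1_{\rm loc}(\Omega;\R\times\R^N)$ such that $-\mathrm{div}\,\phi+f\ge\nu$, that is,
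\begin{equation}\label{constraint}
\int_\Omega\big[\langle\phi,\nabla\psi\rangle+f\,\psi\big]\,dx\ge\int_\Omega\psi\,d\nu,\qquad\text{for every }\psi\in C^1_0(\Omega),\ \psi\ge0.
\end{equation}
For sets of finite measure, Brasco \cite[Theorems 1.1 and 1.3]{Br} proved that
\begin{equation}\label{brasco}
\frac1{\lambda_{2,q}(\Omega)}=\min_{(f,\phi)\in\A(\Omega;1)}\big\|H_q(f,\phi)\big\|_{L^{\frac2{2-q}}(\Omega)}^{\frac2q},\qquad 1<q\le2.
\end{equation}
The case $q=2$ is close to the vector field method of Protter and Hersch, see \cite{He}. The proof of \eqref{brasco} rests on the convexity of the Dirichlet integral in the variable $u^q$. This property is false for $q>2$, and for this reason \cite{Br} regards $q\le2$ as the natural range for duality.

Several other results bear on the case $q>p$:
\begin{itemize}
\item there are general dual schemes for nonconvex variational problems, based on fields depending on $(x,u)$, see \cite{BF,CBFG}. The scheme of \cite{CBFG} is exact for Sturm--Liouville eigenvalues and certain Poincar\'e constants, but in general it has a gap, see \cite{FT};
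\item for $q=p^*$, where the constant does not depend on $\Omega$, optimal transport gives a duality principle, see \cite{CNV};
\item for $p=2$ and even $q$, the constant governs the growth of integrals of symmetrized products of Green functions, see \cite{KM}. This is a limit formula in many variables, rather than a convex problem.
\end{itemize}
We know of no exact convex dual formulation for $p<q<p^*$ on a general open set, even when $p=2$. The purpose of this paper is to give one.

\subsection{Towards duality}\label{sec:towards}
Let $s=q/p\ge1$. By duality in $L^s$, the number $1/\lambda_{p,q}(\Omega)$ is the supremum, over non-negative $V$ with $\|V\|_{L^{s'}}=1$, of the best constant $\Lambda$ in
\begin{equation}\label{hardy}
\int_\Omega V\,|u|^p\,dx\le\Lambda\int_\Omega|\nabla u|^p\,dx.
\end{equation}
Each of these problems has a dual. However, this only leads to a sup-inf formula, and a lower bound for $\lambda_{p,q}(\Omega)$ requires handling every $V$ at once.

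We therefore break the source $1$ in \eqref{brasco} into Dirac masses. Suppose that $(f,\phi)(\cdot,y)\in\A(\Omega;\delta_y)$ for every $y\in\Omega$ and set $w=H_p(f,\phi)$. Let $u$ be such that $d\mu=|\nabla u|^p\,dx$ is a probability measure. Lemma \ref{lm:basic} below and Minkowski's inequality give
\[
|u(y)|^p\le\int_\Omega w(x,y)\,d\mu(x)\qquad\text{and then}\qquad\|u\|_{L^q}^p\le\sup_{x\in\Omega}\|w(x,\cdot)\|_{L^s}.
\]
For $q=p$ this argument can be made sharp. For $q>p$ it cannot, since one kernel $w$ has to serve all the measures $\mu$. The remedy is to let the pair depend on further points $x_1,\dots,x_{n-1}$, which are also integrated against $\mu$. They act as samples of the unknown measure, and the dependence on them does not affect convexity.

\subsection{Main results}
Let $\mathcal S(\Omega)$ be the set of sequences $\Phi=\{(f_n,\phi_n)\}_{n\ge1}$ of Borel maps
\[
(f_n,\phi_n):\Omega^n\times\Omega\to\R\times\R^N,
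\]
with variables $(x_1,\dots,x_n,y)$, such that
\[
-\mathrm{div}_{x_n}\phi_n+f_n\ge\delta_y\quad\text{in }\Omega,\qquad\text{for every }x_1,\dots,x_{n-1},y\in\Omega.
\]
This means that, as a function of $x_n$, the pair belongs to $\A(\Omega;\delta_y)$. For $k\ge1$ we define
\[
J_k(\Phi)=\sup_{(x_1,\dots,x_k)\in\Omega^k}\bigg\|\frac1k\sum_{n=1}^kH_p(f_n,\phi_n)(x_1,\dots,x_n,\cdot)\bigg\|_{L^{q/p}(\Omega)}.
\]
The set $\mathcal S(\Omega)$ is convex, and so are the functionals $J_k$ and $\limsup_kJ_k$.

\begin{teo}[Super-homogeneous case]\label{teo:super}
Let $1<p<q<p^*$ and let $\Omega\subset\R^N$ be an open set with $\lambda_{p,q}(\Omega)>0$. Then
\begin{equation}\label{main}
\frac1{\lambda_{p,q}(\Omega)}=\min_{\Phi\in\mathcal S(\Omega)}\ \limsup_{k\to\infty}J_k(\Phi).
\end{equation}
More precisely, there are $c,C,\alpha>0$, depending only on $N,p,q$, with the following properties:
\begin{enumerate}
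\item[(i)] for every $\Phi\in\mathcal S(\Omega)$ and every $k\ge1$,
\[
\lambda_{p,q}(\Omega)\,J_k(\Phi)\ge1+\frac ck;
\]
\item[(ii)] there exists $\Phi_0\in\mathcal S(\Omega)$ such that, for every $k\ge1$,
\[
\lambda_{p,q}(\Omega)\,J_k(\Phi_0)\le1+\frac C{k^\alpha}.
\]
\end{enumerate}
\end{teo}

\begin{oss}
Since $J_k$ involves only the first $k$ pairs, every finite admissible family gives a lower bound for $\lambda_{p,q}(\Omega)$. By (ii), the number of pairs needed for a prescribed relative accuracy does not depend on $\Omega$. By (i), no finite $k$ gives the exact value, so the limit in \eqref{main} cannot be dropped. The proof gives
\begin{equation}\label{exponents}
\alpha=\frac{r-1}{1+r\,\kappa},\qquad\text{where}\quad r=\min\Big\{\frac qp,2\Big\},\quad\kappa=1-p+\frac{p^2}\vartheta,\quad\vartheta=p-N+\frac{Np}q.
\end{equation}
We do not claim that this rate is optimal. Also, $\Phi_0$ is built recursively and we have no closed formula for it.
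\end{oss}

\begin{oss}
For $q=p$ one has $\inf J_1=1/\lambda_{p,p}(\Omega)$, so one pair is enough, in agreement with \eqref{brasco}. For $q=p^*<\infty$ all the $J_k$ are identically $+\infty$, so the range in Theorem \ref{teo:super} cannot be enlarged at the upper end. Both facts are proved in Remark \ref{oss:ends}.
\end{oss}

We complete the picture by extending \eqref{brasco} to every $p$ and to sets of infinite measure. This part is an adaptation of \cite{Br}.

\begin{teo}[Sub-homogeneous and homogeneous cases]\label{teo:sub}
Let $1<q\le p<\infty$ and let $\Omega\subset\R^N$ be an open set with $\lambda_{p,q}(\Omega)>0$. Then, with $p/(p-q)=\infty$ for $q=p$,
\[
\frac1{\lambda_{p,q}(\Omega)}=\min_{(f,\phi)\in\A(\Omega;1)}\big\|H_q(f,\phi)\big\|_{L^{\frac p{p-q}}(\Omega)}^{\frac pq}.
\]
\end{teo}

If $\lambda_{p,q}(\Omega)=0$, the proofs show that both dual functionals are identically $+\infty$.

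\subsection{Plan of the paper}
Section \ref{sec:2} collects some inequalities. Section \ref{sec:3} gives three constructions of admissible pairs. We combine them in Section \ref{sec:4}, where \eqref{hardy} is decomposed into pointwise estimates with an arbitrarily small loss. This is the key step. The theorems are proved in Section \ref{sec:5}, and Section \ref{sec:6} contains an explicit example.

\section{Preliminaries}\label{sec:2}

Whenever $p\le q<p^*$, we write $s=q/p$ and use the exponents in \eqref{exponents}. Note that $0<\vartheta\le p$ and $\kappa\ge1$. The letter $C$ denotes constants depending only on $N,p,q$. Functions in $C^1_0(\Omega)$ have compact support and are extended by zero.

An elementary maximization gives
\begin{equation}\label{sup}
H_q(t,\xi)=\sup_{\sigma\ge0}\big[t\,\sigma^q+q\,\sigma^{q-1}|\xi|\big].
\end{equation}
Hence $H_q$ is convex, lower semicontinuous and positively $1$-homogeneous. It is also subadditive, with respect to both sums and integrals.

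\begin{lm}\label{lm:basic}
Let $1<q<\infty$ and let $(f,\phi)\in\A(\Omega;\nu)$ be such that $H_q(f,\phi)<\infty$ almost everywhere. Then
\[
\int_\Omega|u|^q\,d\nu\le\int_\Omega H_q(f,\phi)\,|\nabla u|^q\,dx,\qquad\text{for every }u\in C^1_0(\Omega).
\]
\end{lm}
\begin{proof}
Take $\psi=|u|^q$ in \eqref{constraint}. The integrand is at most $f|u|^q+q|u|^{q-1}|\phi||\nabla u|$. Where $\nabla u\ne0$, use \eqref{sup} with $\sigma=|u|/|\nabla u|$. Where $\nabla u=0$, use that $f\le0$ almost everywhere.
\end{proof}

We will normalize the set by scaling. For $t>0$ we have $\lambda_{p,q}(t\Omega)=t^{-\vartheta}\lambda_{p,q}(\Omega)$. The substitution
\[
(f_n,\phi_n)\mapsto\big(t^{-N}f_n(\cdot/t),\ t^{1-N}\phi_n(\cdot/t)\big)
\]
is a bijection from $\mathcal S(\Omega)$ to $\mathcal S(t\Omega)$, and it multiplies $J_k$ by $t^\vartheta$. Thus $\lambda_{p,q}J_k$ is scale invariant.

The next fact is well known. We prove it in order to keep track of the constant.

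\begin{lm}\label{lm:poincare}
Let $p\le q<p^*$ and $\lambda_{p,q}(\Omega)=1$. There is $C_0=C_0(N,p,q)$ such that $\|u\|_{L^p}^p\le C_0\|\nabla u\|_{L^p}^p$ for every $u\in C^\infty_0(\Omega)$.
\end{lm}
\begin{proof}
Fix a non-negative $\zeta\in C_0^\infty(B_1)$ with $\int\zeta^p=1$, and set $\zeta_z(x)=R^{-N/p}\zeta((x-z)/R)$. By H\"older's inequality and the assumption,
\[
\|u\zeta_z\|_{L^p}^p\le C R^{p-\vartheta}\,\|u\zeta_z\|_{L^q}^p\le CR^{p-\vartheta}\,\|\nabla(u\zeta_z)\|_{L^p}^p.
\]
Integration in $z\in\R^N$ gives $\|u\|_{L^p}^p\le CR^{p-\vartheta}\|\nabla u\|_{L^p}^p+CR^{-\vartheta}\|u\|_{L^p}^p$. We choose $R$ so that $CR^{-\vartheta}=1/2$.
\end{proof}

\begin{lm}\label{lm:nonconstant}
Let $p<q<p^*$. There is $c_0=c_0(N,p,q)>0$ such that
\[
\int_{\R^N}\Big|\frac1{1+u}-m\Big|\,u^q\,dx\ge c_0,
\]
for every $m\in[0,1]$ and every non-negative $u\in W^{1,p}(\R^N)$ with $\|\nabla u\|_{L^p}\le1$, $\|u\|_{L^p}^p\le C_0$ and $\|u\|_{L^q}^p\ge1/2$.
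\end{lm}
\begin{proof}
Suppose that the integral tends to $0$ along a sequence $(u_n,m_n)$. We argue as in \cite{Li}. Summing the Sobolev inequality over the cubes $Q$ of the unit grid, we get
\[
\|u_n\|_{L^q}^q\le C\,\|u_n\|_{W^{1,p}}^p\,\sup_Q\|u_n\|_{L^q(Q)}^{q-p}.
\]
After translations, $\|u_n\|_{L^q((0,1)^N)}$ is therefore bounded away from zero. Along a subsequence, $m_n\to m$ and $u_n$ converges in $L^q_{\rm loc}$ and almost everywhere to some $u\in W^{1,p}(\R^N)\setminus\{0\}$. By Fatou's lemma, $u$ takes at most two values, up to a null set. Then $\nabla u=0$, and so $u=0$. This is a contradiction.
\end{proof}

Finally, we need the uniform smoothness of $L^s$ in the following form.

\begin{lm}\label{lm:smooth}
Let $1<s<\infty$ and $r=\min\{s,2\}$. For non-negative $S,w\in L^s(\Omega)$ with $S\ne0$,
\[
\|S+w\|_{L^s}\le\|S\|_{L^s}+\int_\Omega\Big(\frac S{\|S\|_{L^s}}\Big)^{s-1}w\,dy+C_s\,\frac{\|w\|_{L^s}^r}{\|S\|_{L^s}^{r-1}}.
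\]
\end{lm}
\begin{proof}
By homogeneity, let $\|S\|_{L^s}=1$. If $\|w\|_{L^s}\ge1$, the triangle inequality suffices. Otherwise, we integrate the pointwise inequality
\[
(S+w)^s\le S^s+s\,S^{s-1}w+C_s\,(S^{s-r}w^r+w^s).
\]
H\"older's inequality gives $\|S+w\|_{L^s}^s\le1+s\int S^{s-1}w\,dy+2C_s\|w\|_{L^s}^r$. We conclude with $(1+t)^{1/s}\le1+t/s$.
\end{proof}

\section{Three constructions of admissible pairs}\label{sec:3}

The first result is a form of the Allegretto--Piepenbrink theorem for the $p$-Laplacian, see \cite{PT}. We include a proof which works on any open set.

\begin{lm}[Existence]\label{lm:existence}
Let $V\in L^\infty(\Omega)$ be non-negative and let $\Lambda>0$. Suppose that \eqref{hardy} holds for every $u\in C_0^\infty(\Omega)$. Then there is a Borel pair $(f,\phi)\in\A(\Omega;V)$ with $H_p(f,\phi)\le\Lambda$ everywhere.
\end{lm}
\begin{proof}
By homogeneity, let $\Lambda=1$. Take increasing open sets $\Omega_n\Subset\Omega$ which exhaust $\Omega$, and $t_n\in(0,1)$ with $t_n\to1$. The functional
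\[
h\mapsto\frac1p\int|\nabla h|^p\,dx-\frac{t_n}p\int V|h|^p\,dx-\int h\,dx
\]
is coercive and weakly lower semicontinuous on $W^{1,p}_0(\Omega_n)$. It has a minimizer $h\ge0$. Since $V$ is bounded, for $\delta>0$ small enough we have
\[
-\Delta_ph=t_nVh^{p-1}+1\ge t_n^2\,V\,(h+\delta)^{p-1}\qquad\text{in }\Omega_n.
\]
Set $\phi_n=(h+\delta)^{1-p}|\nabla h|^{p-2}\nabla h$. Testing with $\psi\,(h+\delta)^{1-p}$, where $0\le\psi\in C_0^1(\Omega_n)$, we obtain
\begin{equation}\label{riccati}
\int\langle\phi_n,\nabla\psi\rangle\,dx-(p-1)\int|\phi_n|^{p'}\psi\,dx\ge t_n^2\int V\psi\,dx.
\end{equation}
The choice $\psi=|\zeta|^p$ with $\zeta\in C_0^\infty(\Omega_n)$, together with H\"older's inequality, yields
\[
\int|\phi_n|^{p'}|\zeta|^p\,dx\le(p')^p\int|\nabla\zeta|^p\,dx.
\]
Thus a subsequence of $\phi_n$ converges weakly in $L^{p'}_{\rm loc}(\Omega;\R^N)$ to some $\phi$. By lower semicontinuity we can pass to the limit in \eqref{riccati}. Hence $(f,\phi)\in\A(\Omega;V)$ with $f=-(p-1)|\phi|^{p'}$. For this pair, $H_p(f,\phi)$ takes only the values $0$ and $1$.
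\end{proof}

Next we distribute a pair among its sources. The statement is in the spirit of the decomposition of a flow into paths \cite{Sm}, but a separation argument is enough here.

\begin{lm}[Splitting]\label{lm:split}
Let $V=\sum_{j\ge1}V_j\in L^1_{\rm loc}(\Omega)$ with $V_j\ge0$, and let $(f,\phi)\in\A(\Omega;V)$. Then there are Borel functions $\theta_j\ge0$ such that
\[
\sum_j\theta_j\le1\qquad\text{and}\qquad(\theta_jf,\theta_j\phi)\in\A(\Omega;V_j)\quad\text{for every }j.
\]
\end{lm}
\begin{proof}
Let $\mathcal K$ be the set of sequences $\theta=\{\theta_j\}\subset L^\infty(\Omega)$ with $\theta_j\ge0$ and $\sum_j\theta_j\le1$. It is convex, and compact for the product of the weak$^*$ topologies. For $j\ge1$ and $0\le\psi\in C^1_0(\Omega)$, consider the continuous affine function
\[
L_{j,\psi}(\theta)=\int_\Omega\theta_j\big[\langle\phi,\nabla\psi\rangle+f\psi\big]\,dx-\int_\Omega V_j\,\psi\,dx.
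\]
We need a point of $\mathcal K$ at which all these functions are non-negative. If there is none, by compactness this already fails for finitely many of them, say $m$. The image of $\mathcal K$ in $\R^m$ can then be strictly separated from $[0,\infty)^m$. So a linear combination of these functions, with non-negative coefficients, is negative on $\mathcal K$. As $L_{j,\psi}$ is linear in $\psi$, we obtain non-negative $\psi_1,\dots,\psi_M\in C_0^1(\Omega)$ such that
\begin{equation}\label{separation}
\sum_{j=1}^ML_{j,\psi_j}(\theta)<0,\qquad\text{for every }\theta\in\mathcal K.
\end{equation}
Set $\psi=\max_j\psi_j$. This function is Lipschitz with compact support, so by mollification it can be used in \eqref{constraint}. Take a Borel partition $E_1,\dots,E_M$ of $\Omega$ with $\psi=\psi_j$ on $E_j$. Then $\nabla\psi=\nabla\psi_j$ almost everywhere on $E_j$. Choose $\theta_j=1_{E_j}$ for $j\le M$, and $\theta_j=0$ for $j>M$. The sum in \eqref{separation} becomes
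\[
\int_\Omega\big[\langle\phi,\nabla\psi\rangle+f\psi\big]\,dx-\sum_{j=1}^M\int_\Omega V_j\psi_j\,dx\ge\int_\Omega V\psi\,dx-\sum_{j=1}^M\int_\Omega V_j\psi_j\,dx\ge0,
\]
which is a contradiction.
\end{proof}

The third construction spreads a Dirac mass over a cube. It is a weighted variant of Sobolev's integral representation.

\begin{lm}[Spreading]\label{lm:local}
Let $p\le q<p^*$, $0<\eps\le1$ and $\ell>0$. There is $K\in L^s(\R^N)$, with
\[
\|K\|_{L^s}\le C\,\eps^{1-p}\,\ell^\vartheta,
\]
having the following property. For every cube $Q$ of side $\ell$ and every $y\in Q$, there is a pair $(f_y,\phi_y)\in L^1(\R^N;\R\times\R^N)$, jointly Borel in $(x,y)$, such that $H_p(f_y,\phi_y)(x)\le K(x-y)$ for every $x$ and
\begin{equation}\label{spread}
\int_{\R^N}\big[\langle\phi_y,\nabla\psi\rangle+f_y\psi\big]\,dx=\psi(y)-(1+\eps)\fint_Q\psi\,dx,\qquad\text{for every }\psi\in C_0^1(\R^N).
\end{equation}
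\end{lm}
\begin{proof}
Let $a(t)=1+\eps\,t^\beta$, with $\beta=\vartheta/(2p-2)$. We define the pair to be zero at $x=y$, and otherwise
\[
(f_y,\phi_y)(x)=-\frac1{\ell^N}\int_0^1\Big(a'(t),\ a(t)\,\frac{x-y}t\Big)\,1_Q\Big(y+\frac{x-y}t\Big)\,\frac{dt}{t^N}.
\]
The change of variable $x=y+t(z-y)$ shows that $\|f_y\|_{L^1}=\eps$ and $\|\phi_y\|_{L^1}\le2\sqrt N\ell$. It also turns the left-hand side of \eqref{spread} into
\[
-\fint_Q\int_0^1\frac d{dt}\Big[a(t)\,\psi\big(y+t(z-y)\big)\Big]\,dt\,dz,
\]
which proves \eqref{spread}. Where the integrand defining the pair is nonzero, we have $|x-y|\le\sqrt N\ell\,t$. By subadditivity of $H_p$,
\[
H_p(f_y,\phi_y)(x)\le C\,\eps^{1-p}\,\ell^{p-N}\int_0^1t^{p-1-N-\frac\vartheta2}\,1_{\{|x-y|\le\sqrt N\ell t\}}\,dt=:K(x-y).
\]
Since $p-N+N/s=\vartheta>0$, Minkowski's inequality gives
\[
\|K\|_{L^s}\le C\,\eps^{1-p}\,\ell^\vartheta\int_0^1t^{\frac\vartheta2-1}\,dt\le C\,\eps^{1-p}\,\ell^\vartheta.\qedhere
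\]
\end{proof}

\section{A dual problem for a fixed potential}\label{sec:4}

We now construct a kernel which is almost optimal when tested against a given potential. Its $L^s$ norm is controlled independently of both the potential and the set.

\begin{prop}\label{prop:key}
Let $p\le q<p^*$ and $\lambda_{p,q}(\Omega)=1$. Let $V\ge0$ satisfy $\|V\|_{L^{s'}(\Omega)}\le1$, and let $0<\eps\le1$. Then there is a Borel map $(f,\phi):\Omega\times\Omega\to\R\times\R^N$ such that $(f,\phi)(\cdot,y)\in\A(\Omega;\delta_y)$ for every $y\in\Omega$, and such that $w=H_p(f,\phi)$ satisfies
\begin{equation}\label{key}
\int_\Omega V(y)\,w(x,y)\,dy\le1+C\eps\qquad\text{and}\qquad\|w(x,\cdot)\|_{L^s(\Omega)}\le C\,\eps^{-\kappa},
\end{equation}
for every $x\in\Omega$.
\end{prop}
\begin{proof}
We extend $V$ by zero and partition $\R^N$ into half-open cubes $Q_j$ of side $\ell=\eps^{p/\vartheta}$. With this choice, the function $K$ of Lemma \ref{lm:local} satisfies $\|K\|_{L^s}\le C\eps$. We set
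\[
v_j=\eps+\fint_{Q_j}V\,dx\qquad\text{and}\qquad\widetilde V=\sum_jv_j\,1_{Q_j}.
\]
The function $\widetilde V$ is bounded, and $\|\widetilde V-\eps\|_{L^{s'}}\le1$ by Jensen's inequality. H\"older's inequality and Lemma \ref{lm:poincare} show that $\widetilde V$ satisfies \eqref{hardy} with $\Lambda=1+C_0\eps$.

Lemma \ref{lm:existence} provides $(\tilde f,\tilde\phi)\in\A(\Omega;\widetilde V)$ with $H_p(\tilde f,\tilde\phi)\le\Lambda$. Lemma \ref{lm:split} then provides $\theta_j\ge0$ with $\sum_j\theta_j\le1$ and
\[
\theta_j\,(\tilde f,\tilde\phi)\in\A(\Omega;v_j1_{Q_j}).
\]
For $y\in Q_j\cap\Omega$, let $(f_y,\phi_y)$ be the pair of Lemma \ref{lm:local} for the cube $Q_j$. We define
\[
(f,\phi)(x,y)=(f_y,\phi_y)(x)+\frac{1+\eps}{v_j\,\ell^N}\,\theta_j(x)\,(\tilde f,\tilde\phi)(x),\qquad x\in\Omega.
\]
When tested with $0\le\psi\in C^1_0(\Omega)$, the second summand contributes at least $(1+\eps)\fint_{Q_j}\psi\,dx$. Together with \eqref{spread}, this shows that $(f,\phi)(\cdot,y)\in\A(\Omega;\delta_y)$. The cube may cross $\partial\Omega$, since the test functions vanish outside $\Omega$.

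By subadditivity,
\[
w(x,y)\le K(x-y)+(1+\eps)\,\Lambda\sum_j\frac{\theta_j(x)}{v_j\,\ell^N}\,1_{Q_j}(y).
\]
Since $\int_{Q_j}V\,dy\le v_j\ell^N$ and $\sum_j\theta_j\le1$, we get
\[
\int_\Omega V(y)\,w(x,y)\,dy\le\|K\|_{L^s}+(1+\eps)\,\Lambda\le1+C\eps.
\]
Since $v_j\ge\eps$, we also get
\[
\|w(x,\cdot)\|_{L^s}\le C\eps+C\,\eps^{-1}\ell^{\frac Ns-N}=C\eps+C\,\eps^{-1}\ell^{\vartheta-p}\le C\,\eps^{-\kappa}.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:5}

\subsection{Proof of Theorem \ref{teo:super}}
Formula \eqref{main} follows from (i) and (ii). We divide their proof into three parts.

\medskip\noindent{\bf Weak duality.}
Let $\Phi\in\mathcal S(\Omega)$ with $J_k(\Phi)<\infty$, and set
\[
w_n=H_p(f_n,\phi_n),\qquad W=\frac1k\sum_{n=1}^kw_n.
\]
For $n\le k$, the function $w_n$ is finite almost everywhere. By Fubini's theorem and Lemma \ref{lm:basic}, for almost every $(x_1,\dots,x_{n-1},y)$ we have
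\begin{equation}\label{pointwise}
|v(y)|^p\le\int_\Omega w_n(x_1,\dots,x_n,y)\,|\nabla v(x_n)|^p\,dx_n,\qquad\text{for every }v\in C^1_0(\Omega).
\end{equation}
The exceptional set does not depend on $v$.

Take $u\in C_0^\infty(\Omega)$ such that $d\mu=|\nabla u|^p\,dx$ is a probability measure. We denote by $\E$ the integral in $(x_1,\dots,x_k)$ with respect to $\mu^{\otimes k}$. By \eqref{pointwise}, we have $|u|^p\le\E\,W$ almost everywhere. Minkowski's inequality gives
\[
\|u\|_{L^q}^p\le\E\,\|W\|_{L^s}\le J_k(\Phi),
\]
and thus $1/\lambda_{p,q}(\Omega)\le J_k(\Phi)$. From now on we assume, by scaling, that $\lambda_{p,q}(\Omega)=1$.

\medskip\noindent{\bf Proof of (ii).}
At each step we apply Proposition \ref{prop:key} to the potential which is dual to the sum of the previous costs. This is the idea of Blackwell's approachability theorem \cite{Bl}, used with an $L^s$ potential as in \cite{CL}.

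Let $\eps_n=n^{-\alpha}$. Fix a sequence $\{V^i\}_{i\ge1}$ which is dense in $\{V\ge0:\|V\|_{L^{s'}(\Omega)}=1\}$. Let $(f^{i,n},\phi^{i,n})$ be given by Proposition \ref{prop:key} for $V^i$ and $\eps_n$.

We define $\Phi_0$ recursively, starting from $S_0=0$. Suppose that the first $n-1$ pairs have been chosen, and that $S_{n-1}=w_1+\dots+w_{n-1}$ belongs to $L^s(\Omega)$ as a function of $y$, for every $(x_1,\dots,x_{n-1})$. If this function is zero in $L^s(\Omega)$, we set $i=1$. Otherwise, we let $i$ be the first index such that
\[
\|V^i-V^*\|_{L^{s'}}\le\eps_n^{1+\kappa},\qquad\text{where }V^*=\Big(\frac{S_{n-1}}{\|S_{n-1}\|_{L^s}}\Big)^{s-1}.
\]
By Tonelli's theorem, $i=i(x_1,\dots,x_{n-1})$ is a Borel function. We then set
\[
(f_n,\phi_n)(x_1,\dots,x_n,y)=(f^{i,n},\phi^{i,n})(x_n,y).
\]
Since $i$ does not depend on $x_n$, the divergence constraint holds. By \eqref{key}, for every $(x_1,\dots,x_n)$ we have
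\begin{equation}\label{step}
\|w_n\|_{L^s}\le C\,\eps_n^{-\kappa}\qquad\text{and}\qquad\int_\Omega V^*\,w_n\,dy\le1+C\eps_n,
\end{equation}
the second estimate holding whenever $V^*$ is defined. In particular $S_n\in L^s(\Omega)$, and the recursion can continue.

Now fix $(x_1,\dots,x_k)\in\Omega^k$ and write $A_n=\|S_n\|_{L^s}$. Let $m$ be the largest index in $\{1,\dots,k\}$ such that $A_{m-1}\le m-1$. It exists because $A_0=0$. By \eqref{step},
\[
A_m\le m+C\,k^{\alpha\kappa}.
\]
For $m<n\le k$ we have $A_{n-1}>n-1\ge n/2$. Lemma \ref{lm:smooth} and \eqref{step} then give
\[
A_n\le A_{n-1}+1+C\,n^{-\alpha}+C\,n^{\alpha\kappa r+1-r}\le A_{n-1}+1+C\,n^{-\alpha},
\]
by the choice of $\alpha$ in \eqref{exponents}. We sum over $n$. Since $\alpha<1$ and $\alpha(1+\kappa)\le r-1\le1$, we find
\[
A_k\le k+C\,k^{\alpha\kappa}+C\,k^{1-\alpha}\le k+C\,k^{1-\alpha}.
\]
Dividing by $k$ and taking the supremum over $\Omega^k$ proves (ii).

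\medskip\noindent{\bf Proof of (i).}
We refine the first part by correlating the potential with the points $x_n$, in a way reminiscent of the Cram\'er--Rao inequality. We may suppose that $J_k(\Phi)<\infty$, and we keep the notation $w_n,W,\mu,\E$. Take a non-negative $u\in C_0^\infty(\Omega)$ with
\[
\|\nabla u\|_{L^p}=1\qquad\text{and}\qquad B:=\|u\|_{L^q}^p\in[1/2,1].
\]
The number $B$ can be taken arbitrarily close to $1$. We set
\[
V=\Big(\frac u{\|u\|_{L^q}}\Big)^{q-p},\qquad\rho=V^{s'}=\frac{u^q}{\|u\|_{L^q}^q},
\]
so that $\rho$ is a probability density and $Vu^p=B\rho$. We also set
\[
m=\int_\Omega\frac{d\mu}{(1+u)^2},\qquad g=\frac1{(1+u)^2}-m,\qquad\gamma=\frac1{1+u}-m.
\]
Then $|g|\le1$ and $\int g\,d\mu=0$. Lemmas \ref{lm:poincare} and \ref{lm:nonconstant} give $\int|\gamma|\,\rho\,dy\ge c_0$.

For $0<\tau\le1/4$, let $b(y)=\tau\,\mathrm{sign}\,\gamma(y)$ and
\[
Z(x_1,\dots,x_k,y)=1+\frac{b(y)}k\sum_{j=1}^kg(x_j).
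\]
We have $|Z-1|\le1/4$, $\E Z=1$ and $\E(Z-1)^2\le\tau^2/k$. Hence $\E Z^{s'}\le1+C\tau^2/k$. By the inequalities of H\"older and Jensen,
\begin{equation}\label{above}
\E\int_\Omega V\,Z\,W\,dy\le J_k(\Phi)\,\Big(\int_\Omega\rho\ \E Z^{s'}\,dy\Big)^{\frac1{s'}}\le J_k(\Phi)\,\Big(1+\frac{C\tau^2}k\Big).
\end{equation}

We now bound $\E[Zw_n]$ from below. The terms of $Z$ with $j>n$ integrate to zero. Fix $(x_1,\dots,x_{n-1},y)$ such that \eqref{pointwise} holds and $u(y)>0$. Write $b=b(y)$ and
\[
A=1+\frac bk\sum_{j<n}g(x_j),\qquad F(t)=\int_0^t\Big[A+\frac bk\Big(\frac1{(1+\sigma)^2}-m\Big)\Big]^{\frac1p}d\sigma.
\]
The quantity in square brackets lies in $[3/4,5/4]$ and differs from $A$ by at most $\tau/k$. Its mean over $(0,u(y))$ equals $A+\tau|\gamma(y)|/k$. The function $v=F\circ u$ belongs to $C^1_0(\Omega)$, and $|\nabla v|^p=(A+b\,g/k)\,|\nabla u|^p$. By \eqref{pointwise} and a Taylor expansion of the power $1/p$ around that mean,
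\[
\int_\Omega\Big(A+\frac bk\,g(x_n)\Big)\,w_n\,d\mu(x_n)\ge F(u(y))^p\ge u(y)^p\Big(A+\frac\tau k\,|\gamma(y)|-\frac{C\tau^2}{k^2}\Big).
\]
We integrate in $x_1,\dots,x_{n-1}$, using $\E A=1$. Then we average over $n$ and integrate against $V\,dy$. This gives
\begin{equation}\label{below}
\E\int_\Omega V\,Z\,W\,dy\ge B\,\Big(1+\frac{c_0\tau}k-\frac{C\tau^2}k\Big).
\end{equation}
Comparing \eqref{above} and \eqref{below}, and letting $B\to1$, we arrive at
\[
J_k(\Phi)\ge1+\frac{c_0\tau-2C\tau^2}{k+C\tau^2}.
\]
A sufficiently small $\tau=\tau(N,p,q)$ yields (i). \qed

\begin{oss}[The endpoints]\label{oss:ends}
Weak duality holds for every finite $q\ge p$, with the same proof. For $q=p$, Proposition \ref{prop:key} with $V\equiv1$ therefore gives $\inf J_1=1/\lambda_{p,p}(\Omega)$, after scaling.

Now let $p<N$ and $q=p^*$, so that $N/s'=p$. Suppose that $J_1(\Phi)<\infty$, and fix a ball $B\Subset\Omega$. For $y\in B$ and small $R$, we use in \eqref{pointwise} a cut-off function equal to $1$ on $B_{R/2}(y)$ and supported in $B_R(y)$. For almost every $y\in B$ this gives
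\[
1\le\frac C{R^p}\int_{B_R(y)\setminus B_{R/2}(y)}w_1(x,y)\,dx\le C\,\|w_1(\cdot,y)\|_{L^s(B_R(y)\setminus B_{R/2}(y))}.
\]
Summing over dyadic radii, we get $\int_Bw_1(x,y)^s\,dx=\infty$. This contradicts $\iint_{B\times B}w_1^s\le|B|\,J_1(\Phi)^s$. Since $J_1\le kJ_k$, every $J_k$ is identically $+\infty$.
\end{oss}

\subsection{Proof of Theorem \ref{teo:sub}}
Take a pair in $\A(\Omega;1)$ with finite cost. Lemma \ref{lm:basic} and H\"older's inequality give
\[
\|u\|_{L^q}^q\le\|H_q(f,\phi)\|_{L^{\frac p{p-q}}}\,\|\nabla u\|_{L^p}^q,\qquad\text{for every }u\in C_0^\infty(\Omega).
\]
It remains to find a pair with cost at most $1/\lambda_{p,q}(\Omega)$. For $q=p$, this is Lemma \ref{lm:existence} with $V\equiv1$.

Let $q<p$, and let $\mathcal D^{1,p}_0(\Omega)$ be the completion of $C_0^\infty(\Omega)$ for the norm $\|\nabla u\|_{L^p}$. By the first main theorem of \cite{BR}, on any open set the condition $\lambda_{p,q}(\Omega)>0$ with $q<p$ implies that $\mathcal D^{1,p}_0(\Omega)\hookrightarrow L^q(\Omega)$ is compact. Thus the functional
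\[
u\mapsto\frac1q\int_\Omega|u|^q\,dx-\frac1p\int_\Omega|\nabla u|^p\,dx
\]
has a maximizer $h\ge0$ in $\mathcal D^{1,p}_0(\Omega)$, which solves $-\Delta_ph=h^{q-1}$. The function $h$ cannot vanish identically on a component of $\Omega$, since adding a small bump there would increase the functional. By the weak Harnack inequality \cite{Tr}, we get $1/h\in L^\infty_{\rm loc}(\Omega)$. Testing the equation with $\psi\,h^{1-q}$ shows that
\[
\phi_0=\frac{|\nabla h|^{p-2}\,\nabla h}{h^{q-1}},\qquad f_0=-(q-1)\,\frac{|\nabla h|^p}{h^q}
\]
form a pair in $\A(\Omega;1)$. Moreover, $H_q(f_0,\phi_0)=|\nabla h|^{p-q}$, so its cost is $E^{(p-q)/q}$ with $E=\int|\nabla h|^p\,dx$. Testing with $h$ gives $E=\int h^q\,dx$, and hence $\lambda_{p,q}(\Omega)\,E^{p/q}\le E$. This is the required bound. \qed

\section{An application to geometric estimates}\label{sec:6}

We illustrate Theorem \ref{teo:super} with one explicit pair. The outcome is a super-homogeneous counterpart of the Diaz--Weinstein--type estimate in \cite[Section 6]{Br}. It is of the same kind as the classical potential estimate \cite[Lemma 7.12]{GT}, and we do not claim that it is sharp.

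\begin{coro}
Let $1<p<q<p^*$ and let $\Omega\subset\R^N$ be an open bounded set with diameter $D$. Set $\beta=s\vartheta/(1+s(p-1))$, and let $\omega_N$ be the volume of the unit ball. Then
\[
\frac1{\lambda_{p,q}(\Omega)}\le\frac{D^{\beta(p-1)}}{N\omega_N\,\beta^{p-1}}\,\Big(\sup_{x\in\Omega}\int_\Omega|x-y|^{\beta-N}\,dy\Big)^{\frac pq}.
\]
\end{coro}
\begin{proof}
Let $a(t)=(1-(t/D)^\beta)^{1-p}$ for $0\le t<D$. For $x\ne y$ in $\Omega$, we take
\[
\phi_1(x,y)=-\frac{a(|x-y|)}{N\omega_N}\,\frac{x-y}{|x-y|^N},\qquad f_1(x,y)=-\frac{a'(|x-y|)}{N\omega_N\,|x-y|^{N-1}}.
\]
Integration in polar coordinates around $y$ shows that $-\mathrm{div}_x\phi_1+f_1=\delta_y$ in $\Omega$. A direct computation gives
\[
H_p(f_1,\phi_1)=\frac{D^{\beta(p-1)}}{N\omega_N\,\beta^{p-1}}\,|x-y|^{p-N-\beta(p-1)}.
\]
Since $s\,(p-N-\beta(p-1))=\beta-N$, the claim follows from weak duality with $k=1$.
\end{proof}

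\end{document}
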